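# A short proof that separative exchange rings are GE-rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ara, Goodearl, O'Meara and Raphael proved that every invertible matrix over a separative exchange ring $R$ can be diagonalized by elementary operations, so that the units of $R$ map onto $K_1(R)$. We give a short proof directly from the definitions. It uses the exchange property three times and separativity once, and it produces an invertible pivot after two block row operations. As a by-product, every invertible matrix over $R$, of any size, is a product of four unitriangular matrices and a diagonal matrix.

## Introduction

Gaussian elimination works over any ring as long as invertible pivots can be found. Ara, Goodearl, O'Meara and Raphael [3, Theorem 2.8] showed that it succeeds for all invertible matrices over a separative exchange ring $R$. They deduced that $GL_1(R)\to K_1(R)$ is surjective, and settled the separative case of a conjecture of Zhang on C\*-algebras with real rank zero. Our aim is to give a simpler proof of their theorem.

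The original proof works with the entries of the matrix, through seven preliminary results [3, 2.1–2.7]. These construct idempotents that generate $R$ as an ideal, normalize unimodular rows, and combine row and column normalizations to reach a regular entry whose kernel and cokernel are generators. A cancellation theorem makes that entry unit-regular, and it is then converted into an idempotent and finally into $1$. Perera [8] adapted these steps to separative exchange ideals. More recently, Ara, Goodearl, Nielsen, Pardo and Perera [1] proved the sharp result that four elementary operations suffice for invertible $2\times2$ matrices. Their paper also contains a completion theorem for unimodular rows and a description of separativity in terms of unit-regular elements.

We work instead with a complement of the submodule spanned by the first column. The exchange property supplies a complement $A\oplus D$, where $A$ lies in the first coordinate of $R^n$ and $D$ in the remaining ones. One row operation replaces a summand of $D$ by an isomorphic summand of the first coordinate. For a suitable choice of this summand, separativity allows a second row operation to turn the complement into $0\oplus R^{n-1}$, which says that the $1,1$ entry is a unit. No normal forms for rows, full idempotents or regular elements are needed. All sizes $n$ are treated alike, and separativity is used in its defining form. The complete proof consists of Lemmas 1.1, 1.2 and 2.1, Proposition 2.2, and the induction in Theorem 2.3.

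The idea of enlarging two modules until separativity can compare them comes from [3]. Lemma 1.1 is standard, and Lemma 1.2 is in the spirit of the refinement arguments of [2, Section 2]. Describing complements as graphs is classical, as is the link between complements and stable range conditions (see [6]). What we contribute is the reduction of the theorem to Lemma 1.2 by means of these devices. The count of four operations for $n=2$ belongs to [1]. We have not compared our argument step by step with the proof of that result, and some overlap in that case is possible.

All rings have an identity. Modules are right modules, and matrices act on columns from the left. We write $E_n(R)$ for the group generated by the elementary matrices $I+re_{ij}$ with $i\ne j$, and $D_n(R)$ for the group of invertible diagonal matrices. Following Cohn [4], $R$ is a *GE-ring* if these two groups generate $GL_n(R)$ for every $n$. Since $D_n(R)$ normalizes $E_n(R)$, this means that
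$$GL_n(R)=E_n(R)D_n(R)=D_n(R)E_n(R).$$
Thus row operations alone, or column operations alone, then diagonalize every invertible matrix.

## 1. Exchange and cancellation

A ring $R$ is an *exchange ring* [10] if $R_R$ has the finite exchange property of [5]. That is, whenever a module has decompositions
$$F=G\oplus N=F_1\oplus\dots\oplus F_m\qquad\text{with } G\cong R_R,$$
there are submodules $F_i'\subseteq F_i$ with $F=G\oplus F_1'\oplus\dots\oplus F_m'$. Each $F_i'$ is a direct summand of $F$, and hence of $F_i$.

The ring $R$ is *separative* [2] if
$$A\oplus A\cong A\oplus B\cong B\oplus B\quad\Longrightarrow\quad A\cong B$$
for all finitely generated projective modules $A$ and $B$. We write $A\lesssim B$ when $A$ is isomorphic to a direct summand of $B$.

The first lemma is the usual Riesz decomposition property (cf. [5, Lemma 3.10]). We include a proof for completeness.

**Lemma 1.1.** *Let $R$ be an exchange ring and $C\lesssim R_R$. If $C\lesssim F_1\oplus F_2$, then $C=C_1\oplus C_2$ with $C_1\lesssim F_1$ and $C_2\lesssim F_2$.*

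*Proof.* We may assume that $C$ is a direct summand of $F_1\oplus F_2$. Choose $K$ with $C\oplus K\cong R_R$. The exchange property gives
$$F_1\oplus F_2\oplus K=(C\oplus K)\oplus F_1'\oplus F_2'\oplus K'$$
with $F_i'\subseteq F_i$ and $K'\subseteq K$. Directness forces $K'=0$. Factoring out $F_1'\oplus F_2'\oplus K$, we get $C\cong (F_1/F_1')\oplus(F_2/F_2')$, and $F_i/F_i'\lesssim F_i$. $\square$

The next lemma is the only place where separativity enters.

**Lemma 1.2.** *Let $R$ be a separative exchange ring. Let $A,B,C,D$ be finitely generated projective modules with $C\lesssim R_R$, such that*
$$A\oplus C\cong B\oplus C\qquad\text{and}\qquad C\lesssim A\oplus D\cong B\oplus D.$$
*Then there are decompositions $C=X\oplus Y$ and $D=X'\oplus Z$ with*
$$X\cong X'\qquad\text{and}\qquad A\oplus X\cong B\oplus X'.$$

*Proof.* Lemma 1.1, applied to $C\lesssim D\oplus A$, gives
$$C=X_1\oplus Y_1,\qquad D=X_1'\oplus Z_1,\qquad X_1\cong X_1',\qquad Y_1\lesssim A.$$
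Now $Y_1\lesssim C\lesssim D\oplus B\cong Z_1\oplus(B\oplus X_1)$, so a second application gives
$$Y_1=X_2\oplus Y,\qquad Z_1=X_2'\oplus Z,\qquad X_2\cong X_2',\qquad Y\lesssim B\oplus X_1.$$
Put $X=X_1\oplus X_2$ and $X'=X_1'\oplus X_2'$. The modules $\widehat A=A\oplus X$ and $\widehat B=B\oplus X$ satisfy
$$\widehat A\oplus Y\cong\widehat B\oplus Y,\qquad Y\lesssim\widehat A,\qquad Y\lesssim\widehat B.$$
Adding a complement of $Y$ in $\widehat A$ to both sides of this isomorphism gives $\widehat A\oplus\widehat A\cong\widehat B\oplus\widehat A$. Adding a complement of $Y$ in $\widehat B$ instead gives $\widehat A\oplus\widehat B\cong\widehat B\oplus\widehat B$. By separativity, $\widehat A\cong\widehat B$. $\square$

## 2. Invertible pivots and $K_1$

We first show that a single shear can replace one piece of a complement by an isomorphic piece. This holds over any ring.

**Lemma 2.1.** *Let $F=U\oplus V\oplus H\oplus N$ be a module with $U\cong V$, and suppose that $F=G\oplus V\oplus N$. Then there is a homomorphism $h\colon U\to V$ which, extended by zero on $V\oplus H\oplus N$, satisfies*
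$$F=(1+h)G\oplus U\oplus N.$$

*Proof.* Since $G$ and $U\oplus H$ are both complements of $V\oplus N$, there are homomorphisms $f\colon U\oplus H\to V$ and $g\colon U\oplus H\to N$ such that
$$G=\{x+f(x)+g(x): x\in U\oplus H\}.$$
Choose an isomorphism $\theta\colon U\to V$ and set $h=\theta-f|_U$. Then $(1+h)G$ consists of the elements
$$u+w+\theta(u)+f(w)+g(u+w)\qquad(u\in U,\ w\in H).$$
The projection onto $V\oplus H$ along $U\oplus N$ sends such an element to $(\theta(u)+f(w),\,w)$, which depends bijectively on $(u,w)$. So this projection maps $(1+h)G$ isomorphically onto $V\oplus H$, as required. $\square$

For $n\ge2$, write $R^n=P\oplus Q$, where $P=R\oplus0$ and $Q=0\oplus R^{n-1}$. Let $\mathcal S$ and $\mathcal T$ be the groups of all block matrices of the forms
$$\begin{bmatrix}1&0\\ *&I_{n-1}\end{bmatrix}\qquad\text{and}\qquad\begin{bmatrix}1&*\\0&I_{n-1}\end{bmatrix},$$
respectively. They consist of the maps $1+h$ with $h\colon P\to Q$, respectively $h\colon Q\to P$, extended by zero. Each such matrix is a product of $n-1$ elementary matrices.

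**Proposition 2.2.** *Let $R$ be a separative exchange ring and $M\in GL_n(R)$, with $n\ge2$. Then there exist $S\in\mathcal S$ and $T\in\mathcal T$ such that the $1,1$ entry of $TSM$ is a unit.*

*Proof.* Put $G=MP\cong R_R$, so that $R^n=G\oplus MQ=P\oplus Q$. The exchange property gives decompositions
$$R^n=G\oplus A\oplus D,\qquad P=A\oplus C,\qquad Q=B\oplus D.$$
Both $B\oplus C$ and $G$ are complements of $A\oplus D$, and both $A\oplus D$ and $MQ$ are complements of $G$. Hence
$$B\oplus C\cong P=A\oplus C\qquad\text{and}\qquad A\oplus D\cong Q=B\oplus D.$$
Also $C\lesssim P\lesssim Q$, because $n\ge2$. Lemma 1.2 therefore applies, and we obtain
$$P=A\oplus X\oplus Y,\qquad Q=B\oplus X'\oplus Z,\qquad R^n=G\oplus X'\oplus(A\oplus Z),$$
where $X\cong X'$ and $A\oplus X\cong B\oplus X'$.

Apply Lemma 2.1 to $G$ with $(U,V,H,N)=(X,\ X',\ Y\oplus B,\ A\oplus Z)$. Since $U\subseteq P$ and $V\subseteq Q$, the shear is a matrix $S\in\mathcal S$, and
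$$R^n=SG\oplus(A\oplus X)\oplus Z.$$
Apply it again, to $SG$, with $(U,V,H,N)=(B\oplus X',\ A\oplus X,\ Y,\ Z)$. This time the shear is a matrix $T\in\mathcal T$, and
$$R^n=TSG\oplus(B\oplus X')\oplus Z=TSG\oplus Q.$$
Thus $TSM|_P$, followed by the projection onto $P$ along $Q$, is an automorphism of $P$. This automorphism is left multiplication by the $1,1$ entry of $TSM$, which is therefore a unit. $\square$

**Theorem 2.3** ([3, Theorem 2.8]). *Every separative exchange ring $R$ is a GE-ring. In particular, the natural map $GL_1(R)\to K_1(R)$ is surjective.*

*Proof.* We show by induction on $n$ that $E_n(R)$ and $D_n(R)$ generate $GL_n(R)$. The case $n=1$ is trivial. Let $n\ge2$ and $M\in GL_n(R)$, and take $S,T$ from Proposition 2.2. Then
$$TSM=\begin{bmatrix}u&p\\ q&M_0\end{bmatrix}
=\begin{bmatrix}1&0\\ qu^{-1}&I\end{bmatrix}
\begin{bmatrix}u&0\\0&M'\end{bmatrix}
\begin{bmatrix}1&u^{-1}p\\0&I\end{bmatrix},\tag{$*$}$$
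where $u$ is a unit and $M'=M_0-qu^{-1}p$. The middle factor is invertible, so $M'\in GL_{n-1}(R)$ and the induction hypothesis applies to $M'$. Since $S$, $T$ and the two outer factors lie in $E_n(R)$, the induction step follows.

In $K_1(R)$, elementary matrices have trivial class, and $\operatorname{diag}(u_1,\dots,u_n)$ has the class of the unit $u_1\cdots u_n$. This gives the last assertion. $\square$

Keeping track of the factors gives a bound independent of $n$. The rearrangement used below is the standard rank reduction device (cf. [9]).

**Corollary 2.4.** *Over a separative exchange ring $R$, every $M\in GL_n(R)$ can be written as*
$$M=L_1U_1L_2U_2\Delta,$$
*where the $L_i$ are lower unitriangular, the $U_i$ are upper unitriangular, and $\Delta\in D_n(R)$.*

*Proof.* The case $n=1$ is trivial, so let $n\ge2$. Invertible block diagonal matrices normalize both $\mathcal S$ and $\mathcal T$, so $(*)$ gives $M\in\mathcal{STST}\operatorname{diag}(u,M')$. By induction, $\operatorname{diag}(u,M')=L_1'U_1'L_2'U_2'\Delta$, where the four unitriangular factors have the form $\operatorname{diag}(1,*)$. These factors also normalize $\mathcal S$ and $\mathcal T$, whence
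$$M\in(\mathcal SL_1')(\mathcal TU_1')(\mathcal SL_2')(\mathcal TU_2')\Delta .$$
The four bracketed sets consist alternately of lower and upper unitriangular matrices. $\square$

**Remarks 2.5.** **(a)** For $n=2$, the corollary says that four elementary row operations diagonalize $M$. This recovers the theorem of [1] mentioned in the introduction. That paper also shows that three operations do not suffice in general.

**(b)** When Lemma 1.2 is used in Proposition 2.2, we have $\widehat A\oplus Y\cong\widehat B\oplus Y\cong R_R$, with $Y\lesssim\widehat A$ and $Y\lesssim\widehat B$. The assertion that these conditions imply $\widehat A\cong\widehat B$ is called *core separativity* in [1, Section 3]. So Theorem 2.3 and Corollary 2.4 hold for all core separative exchange rings. Since $\widehat A$ and $\widehat B$ are generators here, the proof also covers the weaker hypothesis noted in [3, Remarks 2.9(a)].

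## 3. $K_1$ of C\*-algebras with real rank zero

The application to Zhang's conjecture follows as in [3]. It needs two published facts about a unital C\*-algebra $\mathfrak A$ with real rank zero. First, $\mathfrak A$ is an exchange ring [2, Theorem 7.2]. Second, the natural map from $U(\mathfrak A)/U(\mathfrak A)^\circ$ to the topological group $K_1(\mathfrak A)$ is injective [7, Lemma 2.2]. Here $U(\mathfrak A)^\circ$ is the identity component of the unitary group.

**Theorem 3.1** ([3, Theorem 3.1]). *For a separative unital C\*-algebra $\mathfrak A$ with real rank zero, the natural map $U(\mathfrak A)/U(\mathfrak A)^\circ\to K_1(\mathfrak A)$ is an isomorphism.*

*Proof.* Only surjectivity remains to be shown. Each elementary matrix $I+re_{ij}$ is joined to $I$ by the path $I+tre_{ij}$, $0\le t\le1$. By Theorem 2.3, every class in $K_1(\mathfrak A)$ is therefore represented by an invertible diagonal matrix, and hence by the product $a$ of its diagonal entries. The element $a$ is homotopic through invertible elements to the unitary $a(a^*a)^{-1/2}$. $\square$
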